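\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newenvironment{proof}{\noindent \textbf{{Proof.}} \sf}{\hfill $\diamond$ \bigskip}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Hom{\mathop{\sf Hom}\nolimits}
\def\HH{\mbox{{\rm HH}}}

\begin{document}

\sf

\title{Fundamental group of tame algebras and finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field. We prove that every finitely presented group is the fundamental group of a presentation of a tame $k$-algebra. In characteristic two the algebra can be chosen so that all its presentations have this group. Consequently the existence of a proper Galois covering is undecidable for tame algebras. Our algebras are deformations of special biserial algebras. We also prove that Schurian deformations of special biserial algebras are far more restricted: their fundamental groups are exactly those of compact orientable $3$-manifolds.
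\end{abstract}

\section{\sf Introduction}

In this paper we study the fundamental groups of tame algebras. These are the finite dimensional algebras over an algebraically closed field $k$ whose indecomposable modules of each dimension fall into finitely many families with at most one parameter.

Recall that R.~Mart\'\i nez-Villa and J.A.~de la Pe\~na \cite{MP} associate a group $\pi_1(Q,I)$ to each presentation $A\cong kQ/I$ by a quiver and relations. These groups govern the Galois coverings of $A$, and they may change with the presentation, see \cite{BC}. For Schurian categories, C.~Cibils, M.J.~Redondo and A.~Solotar prove in \cite{CRS} that there is a universal grading. Its group is the fundamental group of a CW-complex, and its abelian characters form the first Hochschild cohomology space.

For a standard algebra of finite representation type the fundamental group is free \cite{BG,MP}. At the other extreme, U.~Fischbacher and J.A.~de la Pe\~na \cite{FP} obtain every finitely presented group from an incidence algebra, with no control of the representation type. In between, freeness is known for triangular special biserial algebras \cite{ABL}, and for triangular algebras with a strongly simply connected universal covering \cite{CCT}. Some non-free groups have been computed, for instance for Brauer graph algebras \cite{LL}. These results leave open whether tameness restricts the fundamental group at all.

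We will prove that in characteristic two it does not. For every finitely presented group $G$ we construct a tame algebra all of whose presentations have fundamental group $G$ (Theorem \ref{main}). Since the group of a presentation is always finitely presented, this is a complete answer in that characteristic. It follows that no algorithm decides whether a tame algebra has a proper Galois covering. In any characteristic, the same construction gives a tame algebra with one presentation whose group is $G$.

Our algebras degenerate to special biserial algebras, and they are Schurian except near some loops. Our second result shows that this exception cannot be avoided. If a Schurian algebra degenerates to a special biserial algebra with the same objects, then its CW-complex has the fundamental group of a compact orientable $3$-manifold, and every such group occurs (Theorem \ref{manifold}). With the Hurewicz isomorphism of \cite{CRS}, we infer that in characteristic zero this group is infinite if and only if some finite Galois covering has an outer derivation.

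The construction records the motion of a ribbon graph in time. A graph at rest gives a piece of a covering of a Brauer graph algebra. Sliding one edge along another gives a relation of the kind found in the weighted surface algebras of K.~Erdmann and A.~Skowro\'nski \cite{ES}. As in their work, tameness comes from the degeneration theorem of Ch.~Geiss \cite{Ge}. These motions respect the surface of the graph, and so they only produce $3$-manifolds. The main step is a configuration which reverses the cyclic order at one vertex without changing the homotopy type. It contains a loop $\rho$ with a relation $c=\rho^2+\rho^3$. Relations of this form, which cannot be simplified in characteristic two, go back to the non-standard algebras of Ch.~Riedtmann \cite{Ri}.

Finally we indicate what is not proved here. We do not know whether the statement about all presentations holds in characteristic different from two. Nor do we know whether Theorem \ref{manifold} extends to all tame Schurian algebras. For algebras which are not Schurian we only consider gradings with homogeneous radical, and we make no claim about the intrinsic group of \cite{CRS2}, which involves all gradings.

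\section{\sf Fundamental group}

An \textbf{algebra} is a finite dimensional, basic and connected algebra over the algebraically closed field $k$. We view it as a $k$-category whose objects form a complete set of primitive orthogonal idempotents. We write $A(x,y)$ for the morphisms from $x$ to $y$, and we compose from left to right. Algebras of finite representation type are considered to be tame.

A \textbf{presentation} of $A$ is a surjection $kQ\to A$ with admissible kernel $I$. A \textbf{minimal relation} is a linear combination of at least two parallel paths which belongs to $I$, while none of its non-empty proper subsums does. The group $\pi_1(Q,I)$ is obtained from the fundamental group of the graph $Q$ by identifying the paths which appear in a same minimal relation.

A \textbf{degree function} assigns an element of a group to each arrow of $Q$, and is extended multiplicatively to walks. It is \textbf{compatible} with the presentation if $I$ is homogeneous, and then it defines a grading of $A$. Every grading with homogeneous radical arises in this way, since arrows can then be chosen homogeneous. By a \textbf{Galois covering} we mean a connected and locally bounded one. The groups of the Galois coverings of $A$ are the quotients of the groups of its presentations, see \cite{Gr,MP}.

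\begin{lem}\label{degree}
Let $X$ be a $2$-complex with $1$-skeleton $Q$. Assume that a degree function is compatible with $I$ if and only if it is trivial on the boundary of each $2$-cell. Then $\pi_1(Q,I)\cong\pi_1(X)$.
\end{lem}

\begin{proof}
The ideal $I$ is spanned by paths and minimal relations, and a homogeneous ideal contains the homogeneous components of its elements. Hence a degree function is compatible if and only if it is constant on the paths of each minimal relation. Thus $\pi_1(Q,I)$ and $\pi_1(X)$ are quotients of $\pi_1(Q)$ through which the same group maps factor.
\end{proof}

An algebra is \textbf{Schurian} if $\dim A(x,y)\leq 1$ for all $x,y$. The complex $CW(A)$ has a vertex for each object, an edge for each non-zero $A(x,y)$ with $x\neq y$, and a triangle for each non-zero composition $x\to y\to z$ of two edges.

\begin{thm}[\cite{CRS}]\label{crs}
A Schurian algebra $A$ has a universal grading, with group $\pi_1(A)=\pi_1(CW(A))$. Moreover $\HH^1(A)\cong\Hom(\pi_1(A),k^+)$.
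\end{thm}

A \textbf{track quiver} is a finite quiver in which, at each vertex, the incoming arrows have distinct labels among $\alpha_1,\alpha_2$ and the outgoing arrows have distinct labels among $\beta_1,\beta_2$. A path $\alpha_i\beta_j$ with $i\neq j$ is a \textbf{turn}. A path is \textbf{straight} if it contains no turn. Following straight paths, the arrows are partitioned into \textbf{tracks}, which may be closed. An algebra is \textbf{special biserial} if it has a presentation by a track quiver in which all turns are zero.

\begin{thm}[\cite{Ge,WW}]\label{geiss}
Let $A_t$, for $t\in k$, be algebra structures on a fixed vector space whose structure constants are polynomial in $t$. If $A_t\cong A_1$ for all $t\neq0$ and $A_0$ is special biserial, then $A_1$ is tame.
\end{thm}

\section{\sf Diagrams}

\begin{defi}
A \textbf{diagram} $D$ is a connected track quiver $Q$ with the following data.
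\begin{itemize}
\item A set of \textbf{cells}. A cell is a pair $(r,w)$ of parallel paths of length at least two, where $w$ is straight and $r$ is either straight or a turn.
\item A set of \textbf{special loops} $\rho$. The path $\rho^2$ is a turn, and $\rho$ lies on a closed track $\rho c$, where $c$ has length at least three and contains no loop.
\end{itemize}
The \textbf{sides} of $D$ are the paths $r,w$ of the cells and the paths $\rho^3,\rho c,c\rho$ of the special loops. We require two conditions.
\begin{itemize}
\item[(D1)] The sides are pairwise distinct, and none is a subpath of another.
\item[(D2)] If $(r,w)$ is a cell and $r$ is a turn, then some arrow of $w$ belongs to no side containing a turn.
\end{itemize}
\end{defi}

Let $\Lambda$ be the quotient of $kQ$ by the paths of length at least two which are not subpaths of a side. We define $A(D)=kQ/I$ as the quotient of $\Lambda$ by the relations
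$$r=w \quad\mbox{for each cell},\qquad\qquad c=\rho^2+\rho^3\quad\mbox{for each special loop}.$$
The complex $X(D)$ is obtained from $Q$ by attaching a disk along $rw^{-1}$ for each cell, and two disks, along $\rho$ and along $c$, for each special loop.

\begin{pro}\label{tame}
The algebra $A(D)$ is tame, and $\pi_1(Q,I)\cong\pi_1(X(D))$.
\end{pro}

\begin{proof}
Give weight $\omega=1$ to the arrows of the sides which contain a turn, and weight $3$ to the other arrows. The weight of a path is the sum of the weights of its arrows. By (D2), $\omega(r)<\omega(w)$ if $r$ is a turn. In the other cells we exchange $r$ and $w$ if necessary, so that $\omega(r)\leq\omega(w)$. Note also that $\omega(c)>2$. For $t\in k$, let $J_t\subset\Lambda$ be the span of the elements
$$r-t^{\omega(w)-\omega(r)}w,\qquad \rho^2-t^{\omega(c)-2}c+t^{\omega(c)-1}\rho c,\qquad \rho^3-t^{\omega(c)-2}\rho c,\qquad c\rho-\rho c .$$

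We claim that $J_t$ is an ideal. By (D1), the product of a side with an arrow is zero in $\Lambda$, so only the second element has to be considered. Its products with $\rho$, on either side, are combinations of the last two. Let $\alpha$ and $\beta$ be the last and the first arrow of $c$. The paths $\alpha\rho^2$, $\alpha c$, $\rho^2\beta$ and $c\beta$ have length at least three, contain a turn and are not powers of a loop. Hence they are zero in $\Lambda$, and the claim follows.

For every $t$, the algebra $A_t=\Lambda/J_t$ has as a basis the non-zero paths of $\Lambda$ other than the paths $r$, $\rho^2$, $\rho^3$ and $c\rho$. The structure constants in this basis are polynomial in $t$. We have $A_1=A(D)$. For $t\neq 0$, multiplying each arrow $\delta$ by $t^{\omega(\delta)}$ gives an isomorphism $A_1\cong A_t$. All turns are zero in $A_0$, so Theorem \ref{geiss} applies.

The ideal $I$ is admissible, and the paths $r,w,c,\rho^2,\rho^3$ are non-zero in $A(D)$. Therefore a degree function is compatible if and only if $\deg r=\deg w$ for each cell and $\deg c=\deg\rho^2=\deg\rho^3$ for each special loop. The latter condition means $\deg\rho=\deg c=1$. We conclude by Lemma \ref{degree}.
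\end{proof}

\section{\sf Ribbon graphs}

A \textbf{phased graph} is a finite graph without loops, multiple edges or isolated vertices, in which each edge $e$ has a \textbf{phase} $\theta(e)\in\R/\Z$. Edges with a common vertex must have different phases. Intervals of $\R/\Z$ are taken in the positive direction. We consider the following \textbf{moves} between phased graphs. Vertices which become isolated are removed, and whatever a move creates is new.
\begin{itemize}
\item A continuous \textbf{deformation} of the phases.
\item The \textbf{addition} or the \textbf{removal} of an edge.
\item A \textbf{slide} of an edge $s=uy$ along an edge $m=uv$, where $v\neq y$ and $v$ is not adjacent to $y$. We assume that no edge at $u$ has its phase in $(\theta(s),\theta(m))$, and that no edge at $v$ has its phase in $(\theta(m),\theta(s)]$. The move replaces $s$ by an edge $t=vy$ of the same phase.
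\item The \textbf{closing} of a square with edges $m=uv$, $s'=vu'$, $m'=u'v'$ and $s=v'u$. Here $v,u',v'$ have valency two, $s,s'$ have phase $0$, and $m,m'$ have phase $\frac12$. We assume that no edge at $u$ has its phase in $(0,\frac12)$. The move removes the four edges.
\item An \textbf{opening}, which adds such a square at a vertex $u$ where no edge has its phase in $[\frac12,1]$.
\end{itemize}
A \textbf{film} is a finite sequence of moves from the empty graph to the empty graph. Its \textbf{trace} is the $2$-complex formed by all the vertices and edges which appear, with a triangle on $s,m,t$ for each slide and a disk on the square for each closing or opening. We only consider films with non-empty connected trace.

In order to attach a diagram to a film, we spread the film over a time axis. During a deformation the phases move with speed at most $\frac12$. Between two moves the graph is stationary for at least $100$ units of time. An \textbf{occurrence} of an edge $e$ is an instant of its life which is congruent modulo $\Z$ to the current phase of $e$. Consecutive occurrences of an edge are at most two units apart.

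The vertices of $Q$ are the occurrences of all the edges. Each vertex $u$ of the film gives a track, which joins the occurrences of the edges at $u$ in chronological order. Thus an occurrence lies on two tracks. The cells are as follows.
\begin{itemize}
\item Two consecutive occurrences of an edge are joined along each of their two tracks. These two paths form a cell.
\item In a slide, $s$ occurs for the last time at an instant $\tau$, and $t$ occurs for the first time at $\tau+1$. The occurrence of $m$ in between comes immediately after $s$ on the track of $u$, and immediately before $t$ on the track of $v$. This gives a turn from $s$ to $t$. It forms a cell with the path from $s$ to $t$ on the track of $y$.
\item A closing is performed as two simultaneous slides, of $s$ along $m$ and of $s'$ along $m'$, which produce the same auxiliary edge $t=vv'$. The last occurrences of $s,s'$ are at $\tau$, those of $m,m'$ are at $\tau+\frac12$, and $t$ occurs only at $\tau+1$. This gives two cells. An opening is performed in the same way, with time and arrows reversed.
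\end{itemize}
Finally we insert a new vertex in the middle of each side of length one.

\begin{lem}\label{film}
These data form a diagram $D$ without special loops, and $X(D)$ is homotopy equivalent to the trace. The quiver has no oriented cycles and $A(D)$ is Schurian.
\end{lem}

\begin{proof}
Regard a sliding edge as remaining the same edge at its fixed end. Then a straight side on the track of $u$ joins two consecutive occurrences of an edge at $u$. Two edges at $u$ never have the same phase, so their occurrences alternate as long as both are alive. Hence no straight side contains another one. The arrows of a turn side join occurrences of different edges, so they are not sides. This proves (D1). Different moves are far apart in time. Hence (D2) holds for every arrow of $w$ in a slide, for the first arrow of $w$ in a closing, and for the last one in an opening.

In $X(D)$, pull apart the two tracks through each occurrence and join them by a small edge. Then contract each track to a point. The cells of the first kind become bigons between consecutive small edges, and we collapse them. What remains is the trace, with each square divided into two triangles.

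Time increases along arrows, so there are no oriented cycles. Consider two distinct non-zero paths from $x$ to $y$. If both are straight they lie on different tracks, so $x$ and $y$ are occurrences of edges with the same ends. These occurrences are at most two units apart, and the union of the graphs before and after a move has no multiple edges. Hence $x$ and $y$ are occurrences of the same edge. They are consecutive, since a path which properly contains a side is zero. So the two paths form a cell. If one of the paths is not straight, it is a turn side. Its ends have only one track in common and no other turn side is parallel to it, so again the two paths form a cell. In both cases they are equal in $A(D)$.
\end{proof}

A \textbf{ribbon graph} $\Gamma$ is a finite graph without isolated vertices, with a cyclic order on the ends of edges at each vertex. Loops and multiple edges are allowed. A \textbf{corner} is a pair of consecutive ends. A \textbf{face} is a closed walk which leaves each vertex by the end following the one by which it arrived. A \textbf{model} of $\Gamma$ is a phased graph obtained by dividing each edge into a \textbf{chain} of at least three edges, in such a way that the phases induce the given cyclic orders.

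\begin{lem}\label{models}
Any model of $\Gamma$ can be transformed into any other by moves which do not change the homotopy type of the trace, and which replace each chain by a homotopic one.
\end{lem}

\begin{proof}
We record a chain by the word of its phases. Let $u$ be an interior vertex of a chain. Add an edge $m=uv$, with $v$ new and with any allowed phase. Then slide along $m$ the edge which precedes it at $u$. This inserts the letter $\theta(m)$ in the word.

Conversely, let $m=uv$ be an interior edge of a chain of length at least four. Suppose that its neighbours $e$ at $u$ and $f$ at $v$ have different phases. Exchanging $u$ and $v$ if necessary, we have $\theta(f)\notin(\theta(m),\theta(e)]$. We slide $e$ along $m$ and remove $m$, which deletes the letter $\theta(m)$. Both procedures change the trace by elementary expansions.

Using small deformations to make the letters distinct, we can therefore replace the interior letters of a chain by any other allowed non-empty word. It remains to change the phases at the vertices of $\Gamma$. The choices which induce the given cyclic orders form a path connected space. We follow a path in this space by steps smaller than $\frac14$. Before each step, we replace the interior of each word by one letter at distance at least $\frac14$ from its two end letters.
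\end{proof}

\begin{pro}\label{operations}
Starting from any model of a ribbon graph $\Gamma$, the following operations can be performed by moves.
\begin{enumerate}
\item Adding an edge, with ends in given corners or at new vertices. Up to homotopy this attaches an edge to the trace.
\item Removing an edge. This does not change the trace.
\item \textbf{Filling} a face. This leaves $\Gamma$ unchanged, and up to homotopy it attaches a disk to the trace along the face.
\end{enumerate}
\end{pro}

\begin{proof}
For the first two operations we add or remove the edges of a chain one by one. For the third we may assume that $\Gamma$ has no loops, by regarding some subdivision points as vertices.

Choose a corner of the face, and a model in which this corner contains the phases $[\frac12,1]$. An opening creates there a loop $e$ which bounds a disk and whose two ends are consecutive. We will move the second end of $e$ around the face.

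Suppose that this end is at $u$, immediately before an edge $f$ of $\Gamma$ going from $u$ to $v$. By Lemma \ref{models} we may choose a model as follows. The edge $s$ at the moving end has phase $\frac12$. The chain of $f$, read from $u$, has phases $3\epsilon,2\epsilon,\epsilon$, with $\epsilon>0$ small. The other phases at $u$ lie in $(3\epsilon,\frac12)$, and the other phases at $v$ lie in $(\frac12,1)$. Then $s$ can slide along the three edges of $f$ in succession. It arrives at $v$ immediately after $f$, that is, in the next corner of the face.

After a complete round the two ends of $e$ are consecutive again, and $e$ is homotopic in the trace to the face. We choose a model in which $e$ is a square as in the definition of a closing, and we close it.
\end{proof}

\section{\sf Finitely presented groups}

We now add a further operation, the \textbf{flip}, which reverses the cyclic order at a vertex $V$ of valency three. It is defined directly on the diagram, during a stationary interval of the film.

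Choose a model in which the edges $a,b,e$ at $V$ have phases $0.1$, $0.2$, $0.3$. For $g\in\{a,b,e\}$ let $U_g$ be the other end of $g$. We may assume that the chain continues from $U_g$ with edges $f_0,\dots,f_{10}$, where $f_j$ has phase $\theta(g)+\frac{j+1}2$, and that these three paths are disjoint. Taking the origin of time in the middle of the stationary interval, let $g_i$ be the occurrence of $g$ at time $i+\theta(g)$.

The vertices $g_i$ remain on the track of $U_g$. We add new vertices $m_0,m_1,m_2$, $n_0,n_1,n_2$ and $z$, and we replace the track of $V$ by three tracks:
$$\begin{array}{ll}
V: & \cdots\ a_0\ b_0\ e_0\ m_0\ a_1\ b_1\ m_1\ a_2\ m_2\\[3pt]
T: & z\ e_2\ n_2\ b_5\ n_1\ b_4\ m_2\ a_3\ n_0\ b_3\ m_1\ b_2\ m_0\ e_1\ z\\[3pt]
V': & n_0\ a_4\ n_1\ b_6\ a_5\ n_2\ e_3\ b_7\ a_6\ e_4\ b_8\ a_7\ \cdots
\end{array}$$
The displayed path of $T$ is called $c$. The track $T$ is closed up by a special loop $\rho$ at $z$. We write $\alpha:e_1\to z$ and $\beta:z\to e_2$ for the last and the first arrow of $c$, so that $\alpha\rho\beta$ is straight and $\alpha\beta$ is a turn.

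For each letter $g\in\{a,b,e,m,n\}$ there is one cell from each $g_i$ to the next vertex $g_{i+1}$. Seven of these cells have a turn side, namely
$$e_0m_0e_1,\quad b_1m_1b_2,\quad a_2m_2a_3,\qquad e_1ze_2=\alpha\beta,\qquad a_3n_0a_4,\quad b_5n_1b_6,\quad e_2n_2e_3,$$
and their other side lies on the track of $U_g$. In all other cases $g_i$ and $g_{i+1}$ lie on the same two tracks, and the sides follow these tracks. A side on $T$ passes exactly once through $\rho$.

In order to continue the film we assign new times, without changing the quiver. Place $m_i$ at time $i+0.4$ and $n_i$ at time $i+6$. Delay those $a_i$, $b_i$, $e_i$ which are not on $V$ by $2.2$, $1$, $4.8$ respectively. If $g_i$ is delayed by $d$, delay the occurrence of $f_j$ at time $i+\theta(g)+\frac{j+1}{2}$ by $(1-\frac j{10})d$. Since $d<5$ and $d$ does not decrease with $i$, the occurrences of adjacent edges of a chain still alternate.

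Now time increases along every track except $T$. Afterwards the graph is stationary again, and the edges $e,b,a$ at $V'$ have phases $0.1$, $0.2$, $0.3$. So we have a model of the same ribbon graph, with the cyclic order at $V$ reversed.

\begin{lem}\label{flip}
A film with flips defines a diagram $D$. A flip does not change the homotopy type of $X(D)$, and it replaces the ribbon graph by a homotopic copy. In $A=A(D)$, each arrow other than the arrows $\alpha,\rho,\beta$ of the flips spans its space of morphisms. For each flip,
$$A(z,z)=k[\rho]/(\rho^4),\qquad A(e_1,z)=\langle\alpha,\alpha\rho\rangle,\qquad A(z,e_2)=\langle\beta,\rho\beta\rangle,$$
we have $\alpha\rho^2=\rho^2\beta=0$, and $\alpha\beta$, $\alpha\rho\beta$ are linearly independent.
\end{lem}

\begin{proof}
On the tracks other than $T$, occurrences of different edges still alternate, so (D1) holds there as before. Number the vertices $e_2,\dots,e_1$ of $T$ from $1$ to $13$. The sides of cells which run along $T$ are
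$$4\to2,\quad 5\to3,\quad 8\to4,\quad 9\to5,\quad 10\to6,\quad 11\to9,\quad 12\to10 .$$
Both the sources and the targets increase, so none of these sides contains another. Each is shorter than a complete round and has $\rho$ in its interior. Hence it neither contains nor is contained in $\rho c$ or $c\rho$. This proves (D1). Condition (D2) holds because the arrows used on the tracks of the $U_g$ lie in no turn side.

The track $T$ together with the disks on $\rho$ and $c$ is contractible. We contract it like the other tracks in the proof of Lemma \ref{film}. The cell with side $\alpha\beta$ then becomes a bigon. What the flip adds to the trace is an edge $m=VT$, three slides of $e,b,a$ along $m$, an edge $n=TV'$, and three slides of $a,b,e$ along $n$. These are elementary expansions, and they provide the homotopy.

A non-zero path along $T$ between vertices other than $z$ is a subpath of $c$ or of one of the seven sides above. In the first case it increases the number of the vertex and in the second it decreases it. So it is determined by its ends. The argument of Lemma \ref{film} now applies, with a larger bound on the duration of a side. It shows that two distinct parallel non-zero paths, neither starting nor ending at a vertex $z$, form a cell unless they go from $e_1$ to $e_2$. Since sides have length at least two, the assertion on arrows follows. The remaining assertions are read from the basis in the proof of Proposition \ref{tame}.
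\end{proof}

\begin{thm}\label{main}
Let $G$ be a finitely presented group. There exists a tame algebra $A=kQ/I$ with $\pi_1(Q,I)\cong G$.

If $k$ has characteristic two, then every presentation of $A$ has fundamental group isomorphic to $G$. Moreover $A$ has a connected grading by $G$ such that, up to conjugation, every connected grading with homogeneous radical is a quotient of it.
\end{thm}

\begin{proof}
Take a finite connected simplicial $2$-complex, not reduced to a point, with fundamental group $G$. In its $1$-skeleton, replace each vertex of valency greater than three by a tree, so as to obtain a graph $\Gamma$ with valencies at most three. The triangles lift to simple cycles $\gamma_1,\dots,\gamma_l$ of $\Gamma$. Attaching disks along them gives a space with fundamental group $G$.

Choose any cyclic orders on $\Gamma$, and start a film by adding its edges. For each $i$, flip at vertices of $\gamma_i$ where necessary, so that $\gamma_i$ leaves each vertex by the end following the one by which it arrives. Then $\gamma_i$ is a face, and we fill it. At the end, remove all the edges. Let $D$ be the resulting diagram and $A=A(D)$. By Proposition \ref{operations} and Lemma \ref{flip} we have $\pi_1(X(D))\cong G$. Proposition \ref{tame} gives the first assertion.

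Assume now that $k$ has characteristic two, and consider another presentation. Complete sets of primitive orthogonal idempotents are conjugate, so we may assume that it has the same objects. By Lemma \ref{flip}, up to non-zero scalars it has the same arrows, except that in each flip $\alpha,\beta,\rho$ are replaced by
$$\alpha'=\alpha(1+\lambda\rho),\qquad \beta'=(1+\mu\rho)\beta,\qquad \rho'=\rho+\nu\rho^2+\nu'\rho^3 .$$
We will show that both presentations have the same compatible degree functions.

Consider a grading for which the new arrows are homogeneous. Suppose that $h=\deg\rho'$ is not trivial for some flip. Then the non-zero elements
$$\alpha'\beta'=\alpha\beta+(\lambda+\mu)\alpha\rho\beta\qquad\mbox{and}\qquad\alpha'\rho'\beta'=\alpha\rho\beta$$
are homogeneous of different degrees. The element $\alpha\beta$ is homogeneous too, because it equals a path on the track of $U_e$. Hence $\lambda+\mu=0$. The product of the new arrows along $c$ is therefore a non-zero multiple of
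$$(1+\mu\rho)\,c\,(1+\lambda\rho)=c+(\lambda+\mu)\rho^3=c,$$
so $c$ is homogeneous. But $\rho'^2=\rho^2+2\nu\rho^3=\rho^2$ and $\rho'^3=\rho^3$. Thus $c=\rho'^2+\rho'^3$ is a sum of two non-zero elements of different degrees $h^2$ and $h^3$, a contradiction.

Consequently each $A(z,z)=k[\rho']$ is concentrated in the trivial degree. So $\alpha,\beta,\rho$ are homogeneous, with the same degrees as $\alpha',\beta',\rho'$. Conversely, if the original arrows are homogeneous then $\deg\rho=1$, as we saw in Proposition \ref{tame}. Then the new arrows are homogeneous with the same degrees. By Lemma \ref{degree}, the new presentation also has group $\pi_1(X(D))$.

We have also shown that every grading with homogeneous radical is given by a degree function on the original arrows which is trivial on the $2$-cells of $X(D)$. A choice of walks from a base vertex to all the vertices defines a connected grading by $\pi_1(X(D))$, as in \cite{CRS}. Up to conjugation, any such degree function is the image of this grading by a group map. This map is onto if the grading is connected.
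\end{proof}

\begin{cor}
Let $k$ be of characteristic two.
\begin{enumerate}
\item There is no algorithm which, given a quiver and relations over ${\mathbb F}_2$ defining a tame $k$-algebra, decides whether this algebra has a proper Galois covering.
\item There is a tame algebra which has proper Galois coverings, but none with finite group.
\end{enumerate}
\end{cor}

\begin{proof}
The groups of the Galois coverings of $A$ are the quotients of $G$. The construction of $A$ from a presentation of $G$ is effective, since phases can be taken rational and deformations piecewise linear. Triviality of finitely presented groups is undecidable \cite{Ra}, which gives the first assertion. For the second, take Higman's infinite finitely presented group without non-trivial finite quotients \cite{Hi}.
\end{proof}

\begin{rem}
If the characteristic is not two, the element $\rho'=\rho+\frac12\rho^2$ satisfies $\rho'^2=c$. The relation which forces $\rho$ to have trivial degree then disappears after a change of presentation.
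\end{rem}

\section{\sf Schurian algebras and $3$-manifolds}

Let $A$ be a Schurian algebra. Suppose that an integer $\omega(x,y)$ is given for each non-zero $A(x,y)$, with $\omega(x,x)=0$ and
$$\omega(x,y)+\omega(y,z)\leq\omega(x,z)\qquad\mbox{whenever } A(x,y)A(y,z)\neq0 .$$
Let $A^\omega$ have the same objects and morphisms as $A$. A composition is kept if equality holds, and is zero otherwise.

\begin{defi}
A Schurian algebra $A$ is a \textbf{biserial deformation} if $A^\omega$ is special biserial for some $\omega$.
\end{defi}

The algebras $A^\omega$ are the limits of $A$ under the one-parameter subgroups of the torus which rescales the spaces of morphisms. Every point in the closure of a torus orbit is a translate of such a limit. So the definition says that $A$ degenerates to a special biserial algebra, the objects being fixed. In particular $A$ is tame.

Let $A$ be a biserial deformation, and let $Q$ be a track quiver which presents $A^\omega$ with all turns zero. Its arrows are non-zero morphisms of $A$ and they generate $A$, though some of them may lie in the square of the radical of $A$. Let $P(x,y)$ be the set of paths from $x$ to $y$ which are non-zero in $A$. Such a path has no repeated vertex. Since $A$ is Schurian, it remains non-zero when a subpath is replaced by a parallel non-zero path.

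\begin{lem}\label{heavy}
Every non-empty $P(x,y)$ contains a straight path. If it contains a turn $\alpha\beta$, it contains a path which neither begins with $\alpha$ nor ends with $\beta$.
\end{lem}

\begin{proof}
Weight the arrows by $\omega$. A path in $P(x,y)$ has weight at most $\omega(x,y)$, with equality exactly when it is non-zero in $A^\omega$. Perturb the weights of the arrows slightly, so that different sets of arrows have different weights. Call \emph{heavy} the heaviest path of each $P(x,y)$.

A heavy path is non-zero in $A^\omega$, hence straight. Subpaths of heavy paths are heavy. Arrows are heavy, since they are not in the square of the radical of $A^\omega$. If the heavy path parallel to a turn $\alpha\beta$ were of the form $\alpha p$, then $p$ would be heavy and parallel to $\beta$. So $p=\beta$, which is impossible. The other end is treated in the same way.
\end{proof}

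For $x\neq y$, consider on $P(x,y)$ the equivalence relation generated by having an interior vertex in common. Paths with the same first arrow are equivalent, and so are paths with the same last arrow. Hence there are at most two classes. We call $(x,y)$ \textbf{essential} if there are two. In that case two paths have the same first arrow if and only if they are equivalent, if and only if they have the same last arrow.

\begin{lem}\label{essential}
If $(x,y)$ is essential, $P(x,y)$ consists of two paths, called its \textbf{sides}. One of them is straight, and the other is straight or a turn. No side of an essential pair is a proper subpath of a side of an essential pair.
\end{lem}

\begin{proof}
Suppose that $P(x,y)$ contains a path $p\alpha\beta q$, where $\alpha\beta$ is a turn and $q$ is not trivial. Choose such a path with $p$ as short as possible. By Lemma \ref{heavy}, we can replace $\alpha\beta$ by a path beginning with an arrow $\alpha^*\neq\alpha$. The last arrow of the whole path is unchanged, so its first arrow is unchanged too. Thus $p$ is not trivial. Let $\gamma$ be its last arrow. By minimality $\gamma\alpha$ is straight, so $\gamma\alpha^*$ is a turn. The new path then contradicts the minimality of $p$.

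Symmetrically, no turn is preceded by a non-trivial path. So every path in $P(x,y)$ is straight or a turn. Two such paths with the same first arrow and the same last arrow are equal, because they have no repeated vertex. Hence each class is a single path, and one of the two is straight by Lemma \ref{heavy}.

Finally, suppose that a side is a proper subpath of a side $p$. Replacing it by the other side of its pair gives a non-zero path different from $p$, with the same first or the same last arrow. This contradicts what we have just proved.
\end{proof}

Let $X(A)$ be obtained from $Q$ by attaching a disk along the two sides of each essential pair.

\begin{pro}\label{small}
We have $\pi_1(X(A))\cong\pi_1(A)$.
\end{pro}

\begin{proof}
Since $Q$ generates $A$, the fundamental groupoid of $CW(A)$ is obtained from that of $Q$ by identifying parallel non-zero paths. By Theorem \ref{crs}, it is enough to show that any two paths in $P(x,y)$ are homotopic in $X(A)$. We use induction on the greatest length of a path in $P(x,y)$. If two paths share an interior vertex $v$, the induction hypothesis applies to $P(x,v)$ and $P(v,y)$. So equivalent paths are homotopic. Non-equivalent paths bound a disk by definition.
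\end{proof}

\begin{thm}\label{manifold}
A group is the fundamental group of a Schurian biserial deformation if and only if it is the fundamental group of a compact connected orientable $3$-manifold.
\end{thm}

\begin{proof}
Let $A$ be a biserial deformation. We thicken $X(A)$ by the classical method of \cite{Ne}. First we order the sides containing a given arrow $\delta$, omitting those which do not exist:
\begin{itemize}
\item first comes the turn which ends with $\delta$;
\item then come the straight sides, in order of increasing distance from $\delta$ to their end;
\item last comes the turn which begins with $\delta$.
\end{itemize}
Since sides are not nested, the straight sides are also in order of decreasing distance from their beginning to $\delta$.

The link of a vertex $v$ in $X(A)$ is a graph on the points $\alpha_1,\alpha_2,\beta_1,\beta_2$. It has an arc $\alpha_i\beta_j$ for each side which passes through $v$ by these two arrows. It has an arc $\alpha_1\alpha_2$ for each essential pair ending at $v$, and an arc $\beta_1\beta_2$ for each essential pair beginning at $v$. Let $\{i,j\}=\{1,2\}$. In the order defined above, the arcs at $\alpha_i$ go first to $\alpha_j$, then to $\beta_i$, then to $\beta_j$. The arcs at $\beta_i$ go first to $\alpha_j$, then to $\alpha_i$, then to $\beta_j$.

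We claim that the link embeds in an oriented sphere so that these orders are clockwise at the $\alpha_i$ and counterclockwise at the $\beta_i$. Draw a triangle with vertices $\alpha_2,\beta_1,\beta_2$ in clockwise order. Put $\alpha_1$ at its centre and join it to the three vertices. This complete graph has the required cyclic orders. It remains to check that parallel arcs are met in opposite directions of rotation at their two ends.
\begin{itemize}
\item The arcs $\alpha_i\beta_i$ come from straight sides, which have the same order at both ends. This order is read clockwise at one end and counterclockwise at the other.
\item There is at most one arc $\alpha_i\beta_j$.
\item At most one straight side and one turn end with each $\alpha_i$, and every essential pair has a straight side. So there are at most two arcs $\alpha_1\alpha_2$. If there are two, one pair has a turn at $\alpha_1$ and a straight side at $\alpha_2$, and the other pair has the reverse. The turn comes first at both points. Hence the two arcs appear in opposite orders, both read clockwise.
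\item The arcs $\beta_1\beta_2$ are treated in the same way.
\end{itemize}
This proves the claim.

Take an oriented ball for each vertex, with the link drawn on its boundary. For each arrow, attach a $1$-handle carrying one strand for each side through this arrow. The strands are counterclockwise at the source and clockwise at the target, so the resulting handlebody is orientable. The arcs and strands form disjoint simple closed curves on its boundary, one for each essential pair. Attaching $2$-handles along them gives a compact orientable $3$-manifold homotopy equivalent to $X(A)$. By Proposition \ref{small}, its fundamental group is $\pi_1(A)$.

Conversely, let $M$ be a compact connected orientable $3$-manifold. By a handle decomposition, $\pi_1(M)$ is the fundamental group of a closed oriented surface $\Sigma$ with disks attached along two families of disjoint simple closed curves. These are the meridians of a handlebody and the attaching curves of the $2$-handles. Triangulate $\Sigma$ so that all these curves lie in the $1$-skeleton, which is a ribbon graph.

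We apply Proposition \ref{operations}. Add the edges of the first family, and fill one face of each curve. Add the other edges, and fill all the faces. Remove the edges outside the second family, fill one face of each remaining curve, and remove everything. This film has no flips, and its trace has fundamental group $\pi_1(M)$. By Lemma \ref{film} and Proposition \ref{tame}, its algebra is Schurian and has the same group. It is a biserial deformation: take for $\omega(x,y)$ the greatest weight of a non-zero path from $x$ to $y$, with the weights of Proposition \ref{tame}.
\end{proof}

For instance $\Z^4$ is not a $3$-manifold group \cite{AFW}. So it is not the group of a Schurian biserial deformation, although it occurs in Theorem \ref{main}.

\begin{cor}
Let $A$ be a Schurian biserial deformation. If $A$ has a proper Galois covering, then it has one with finite group. If $k$ has characteristic zero, $\pi_1(A)$ is infinite if and only if $\HH^1(B)\neq0$ for some Galois covering $B$ of $A$ with finite group.
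\end{cor}

\begin{proof}
We use two consequences of geometrization and of Agol's theorem \cite{Ag}, see \cite{AFW}. The fundamental group of a compact $3$-manifold is residually finite. If it is infinite, it has a normal subgroup of finite index which maps onto $\Z$.

By Theorem \ref{crs}, Galois coverings $B$ with finite group correspond to normal subgroups $N$ of finite index in $\pi_1(A)$. This gives the first assertion. The algebra $B$ is Schurian, and $CW(B)$ is the covering space of $CW(A)$ associated with $N$. Hence $\HH^1(B)\cong\Hom(N,k^+)$ by the Hurewicz isomorphism. In characteristic zero this space is non-zero if and only if $N$ maps onto $\Z$.
\end{proof}

\footnotesize

\begin{thebibliography}{99}

\bibitem{Ag} Agol, I. The virtual Haken conjecture. Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem{AFW} Aschenbrenner, M.; Friedl, S.; Wilton, H. 3-manifold groups. EMS Series of Lectures in Mathematics, Z\"urich, 2015.

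\bibitem{ABL} Assem, I.; Bustamante, J.C.; Le Meur, P. Special biserial algebras with no outer derivations. arXiv:1107.5099.

\bibitem{BG} Bongartz, K.; Gabriel, P. Covering spaces in representation-theory. Invent. Math. \textbf{65} (1982), 331--378.

\bibitem{BC} Bustamante, J.C.; Castonguay, D. Fundamental groups and presentations of algebras. J. Algebra Appl. \textbf{5} (2006), 549--562.

\bibitem{CCT} Chaio, C.; Castonguay, D.; Trepode, S. The fundamental group of an algebra with a strongly simply connected Galois covering. arXiv:1803.00901.

\bibitem{CRS2} Cibils, C.; Redondo, M.J.; Solotar, A. Connected gradings and the fundamental group. Algebra Number Theory \textbf{4} (2010), 625--648.

\bibitem{CRS} Cibils, C.; Redondo, M.J.; Solotar, A. Fundamental group of Schurian categories and the Hurewicz isomorphism. arXiv:1010.6296.

\bibitem{ES} Erdmann, K.; Skowro\'nski, A. Weighted surface algebras. J. Algebra \textbf{505} (2018), 490--558.

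\bibitem{FP} Fischbacher, U.; de la Pe\~na, J.A. Algorithms in representation theory of algebras. Representation theory I (Ottawa, 1984), 115--134, Lecture Notes in Math. \textbf{1177}, Springer, 1986.

\bibitem{Ge} Geiss, Ch. On degenerations of tame and wild algebras. Arch. Math. \textbf{64} (1995), 11--16.

\bibitem{Gr} Green, E.L. Graphs with relations, coverings and group-graded algebras. Trans. Amer. Math. Soc. \textbf{279} (1983), 297--310.

\bibitem{Hi} Higman, G. A finitely generated infinite simple group. J. London Math. Soc. \textbf{26} (1951), 61--64.

\bibitem{LL} Li, N.; Liu, Y. Fractional Brauer configuration algebras II: covering theory. arXiv:2412.13445.

\bibitem{MP} Mart\'\i nez-Villa, R.; de la Pe\~na, J.A. The universal cover of a quiver with relations. J. Pure Appl. Algebra \textbf{30} (1983), 277--292.

\bibitem{Ne} Neuwirth, L. An algorithm for the construction of 3-manifolds from 2-complexes. Proc. Cambridge Philos. Soc. \textbf{64} (1968), 603--613.

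\bibitem{Ra} Rabin, M.O. Recursive unsolvability of group theoretic problems. Ann. of Math. \textbf{67} (1958), 172--194.

\bibitem{Ri} Riedtmann, Ch. Representation-finite selfinjective algebras of class $D_n$. Compositio Math. \textbf{49} (1983), 231--282.

\bibitem{WW} Wald, B.; Waschb\"usch, J. Tame biserial algebras. J. Algebra \textbf{95} (1985), 480--500.

\end{thebibliography}
\end{document}
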